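\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fan}{\mathfrak{F}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\oY}{\overline{Y}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\trop}{Trop}
\DeclareMathOperator{\blow}{Bl}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
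\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Classification of Spherical Tropical Compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tevelev and Vogiannou proved that a subvariety of a spherical homogeneous space has tropical compactifications, and that their colored fans are supported on its tropicalization. We determine exactly which colored fans occur, for every closed subscheme and in every characteristic. The answer is read off from finitely many polynomial weights on the tropicalization. The method also gives a numerical criterion for flatness of the multiplication map on any homogeneous space of a connected linear algebraic group.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of any characteristic, a connected reductive group $G$, and a spherical homogeneous space $G/H$ with valuation cone $\cV$ and set of colors $\cD$. Normal equivariant embeddings $G/H\subset X$ are classified by colored fans $\fan$. Such a fan has one member $(\cC,\cF)$ for each orbit of $X$, where $\cC$ is a cone and $\cF\subset\cD$. We write $\codim(\cC,\cF)$ for the codimension of this orbit. A combinatorial formula for it is recalled in \S\ref{review}.

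Let $Y\subset G/H$ be a non-empty closed subscheme. Its scheme-theoretic closure $\oY\subset X$ is a \emph{tropical compactification} if it is complete and
$$
\mu_{\oY}:G\times\oY\to X,\qquad (g,y)\mapsto gy
$$
is flat and surjective. This notion is due to Tevelev \cite{Te} for tori and to Tevelev and Vogiannou in general. Their main theorem \cite[Thm.~1.2]{TV} says that every subvariety has a tropical compactification in a toroidal embedding, and that the colored fan of any tropical compactification satisfies $\supp\fan=\trop Y$. Here $\trop Y\subset\cV$ is the set of invariant valuations defined by the Puiseux points of $Y$. This necessary condition is not sufficient, even for tori \cite[Ex.~3.10]{ST}, and it says nothing about colors. We complete it to a necessary and sufficient condition.

The existence theorem of \cite{TV} provides a projective toroidal embedding $X'$ such that the closure $Y'\subset X'$ of $Y$ has a flat, possibly non-surjective, multiplication map. Choose one. Let $\Sigma$ be its fan, and let $X'_\tau$ be the closure of the orbit $O_\tau$ of a cone $\tau\in\Sigma$. On $X'$ the colors are Cartier divisors, and $\cO_{Y'}$ has a finite resolution by vector bundles, hence a Chern character.

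\begin{defn}\label{weight}
The \emph{weight} of $\tau\in\Sigma$ is the polynomial
$$
m_Y(\tau)=\int_{X'_\tau}\ch(\cO_{Y'})\,\exp\Big(\sum_{D\in\cD}t_DD\Big)\ \in\ \qq[t_D:D\in\cD].
$$
For $\cF\subset\cD$ and a polynomial $m$, let $\ord_\cF m$ be the least total degree in the variables $t_D$, $D\in\cF$, of a monomial of $m$. We set $\ord_\cF0=\infty$.
\end{defn}

\begin{thm}\label{main}
Let $X$ be any spherical embedding of $G/H$, with colored fan $\fan$. The closure $\oY\subset X$ is a tropical compactification if and only if $\supp\fan=\trop Y$ and
\begin{equation}\label{ineq}
\ord_\cF m_Y(\tau)\ \ge\ \codim(\cC,\cF)-\dim\tau
\end{equation}
for all $(\cC,\cF)\in\fan$ and $\tau\in\Sigma$ such that the relative interior $\cC^\circ$ contains a non-empty open subset of $\tau$.
\end{thm}

No relation between $\fan$ and $\Sigma$ is assumed. So finitely many intersection numbers on one model determine all tropical compactifications of $Y$, including the singular, the non-projective and the colored ones.

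Without colors, it only matters which weights vanish. Let $\trop_jY$ be the union of the $j$-dimensional cones $\tau\in\Sigma$ with $m_Y(\tau)\ne0$. By Lemma~\ref{weights}, these sets do not depend on $X'$, and their union is $\trop Y$.

\begin{cor}\label{toroidal}
A toroidal embedding with fan $\fan$ gives a tropical compactification of $Y$ if and only if $\supp\fan=\trop Y$ and, for every $j$, the set $\trop_jY$ lies in the $j$-skeleton of $\fan$.
\end{cor}

We prove these results in \S\ref{spherical}. The main tool is a positivity property of the Chern character (Proposition~\ref{positive}) that needs neither reductivity nor sphericity. In \S\ref{general} we establish it and deduce the following criterion.

\begin{thm}\label{numerical}
Let $U$ be a homogeneous space of a connected linear algebraic group and $Y\subset U$ a closed subscheme. Let $\pi:X'\to X$ be a morphism of complete normal equivariant embeddings of $U$, where $X'$ is projective and $\mu_{Y'}$ is flat. Then $\mu_{\oY}$ is flat if and only if
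$$
\int_V\ch(\cO_{Y'})=0
$$
for every closed subvariety $V\subset X'$ with $\dim\pi(V)<\dim V$.
\end{thm}

Return to the spherical case and suppose that $Y$ has pure dimension $d$. Then $m_Y(\tau)$ has degree at most $d-\dim\tau$. Its homogeneous part of this degree, the \emph{leading weight}, records the multidegrees of the cycle $[Y'\cap X'_\tau]$ with respect to the colors.

\begin{thm}\label{leading}
Let $Y$ have pure dimension $d$ and let $\supp\fan=\trop Y$.
\begin{enumerate}
\item We have $\dim(\oY\cap O)\le d-\codim O$ for all orbits $O\subset X$ if and only if the inequalities \eqref{ineq} hold for the leading weights.
\item Suppose that the multiplication map of some tropical compactification of $Y$ has reduced fibers. Then the conditions in {\rm(i)} hold if and only if $\oY\subset X$ is tropical. If that multiplication map is smooth, so is the multiplication map of every tropical compactification.
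\end{enumerate}
\end{thm}

For tori the leading weights impose no condition. Then (i) reduces to a result of Payne \cite[\S14]{G}, and the smooth case of (ii) to the theorem of Luxton and Qu on sch\"on varieties \cite{LQ}. See \cite{U} for proper intersections with strata of log-regular varieties.

The closest earlier result on flatness is due to Kennedy-Hunt and Ranganathan \cite[Thm.~B]{KR}. For a simple normal crossings pair, they show that a smooth subdivision makes a strict transform logarithmically flat exactly when it refines a canonical stratification. Like the Gr\"obner stratification of \cite{Ca}, it is defined by comparing initial degenerations. They decorate its strata with Hilbert polynomials and call the result the $K$-tropicalization. Our weights are a Chern character variant of these decorations. For curves they contain the weights and colored weights of Coles \cite{Co}. A different sequence of characteristic fans of a subvariety of a torus appears in \cite{E}. What we add is that the numbers alone decide flatness, and that they do so for arbitrary cones and colors. We have not found Corollary~\ref{toroidal} in the literature even for tori.

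In \S\ref{examples} we list all tropical compactifications of several subvarieties. We also show that, already for smooth $d$-dimensional subvarieties of tori, none of the conditions $j=1,\dots,d-1$ in Corollary~\ref{toroidal} can be omitted.

\section{Flatness of the Multiplication Map for General Homogeneous Spaces}\label{general}

In this section $G$ is a smooth connected linear algebraic group. Varieties are integral. Points are closed, unless called generic or associated. Subgroups and stabilizers carry the reduced structure. An \emph{embedding} of a homogeneous space $U$ is a normal $G$-variety with open orbit $U$.

We use Sumihiro's equivariant completion theorem and equivariant Chow lemma \cite[Thms.~2, 3]{Su} in the following form. Every embedding is open in a complete one. Moreover, finitely many $G$-morphisms from $U$ to complete $G$-varieties extend simultaneously to some projective embedding: take the closure of the graph, apply the Chow lemma, and normalize.

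\subsection{Transversal Subschemes and Descent}

Let $W$ be a $G$-variety with action map $a:G\times W\to W$. For a locally closed subscheme $Z\subset W$, let $\cZ=a^{-1}(Z)$. We regard $\cZ$ as a family of subschemes of $G$ over $W$, with fibers
$$
\cZ_w=\{g\in G: gw\in Z\},\qquad \cZ_{hw}=\cZ_wh^{-1}.
$$
The map $(g,z)\mapsto(g^{-1},gz)$ identifies $\mu_Z:G\times Z\to W$ with the projection $\cZ\to W$. If $Z$ meets the orbit $O=Gw$, then
\begin{equation}\label{fiberdim}
\dim\cZ_w=\dim G-\dim O+\dim(Z\cap O).
\end{equation}

\begin{defn}
We call $Z$ \emph{transversal} if $\cZ$ is flat over $W$. We say that $Z$ is \emph{constant along} a subset $E\subset W$ if the subscheme $\cZ_w\subset G$ is the same for all points $w\in E$.
\end{defn}

We will use twice the following consequence of Nakayama's lemma. If $\cZ_1\subset\cZ_2$ is a closed subfamily which is flat over the base, and the two families have the same fiber over $w$, then they agree near that fiber. A coherent sheaf is \emph{perfect} if it locally has a finite free resolution.

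\begin{lem}\label{basic}
Let $Z\subset W$ be transversal.
\begin{enumerate}
\item The sheaf $\cO_Z$ is perfect on any open set in which $Z$ is closed. For a morphism of $G$-varieties $f:W'\to W$, the preimage $f^{-1}Z$ is transversal and $Lf^*\cO_Z=\cO_{f^{-1}Z}$.
\item The associated points of $Z$ lie in every non-empty $G$-stable open subset of $W$.
\item If $Z$ is closed and constant along a locally closed set $E\ni w$, then $\cZ|_{\overline E}=\cZ_w\times\overline E$, where $\overline E$ is reduced.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The sheaf $a^*\cO_Z=\cO_\cZ$ is flat over $W$, and the projection $G\times W\to W$ is smooth. Hence $\cO_\cZ$ is perfect, and its derived pullback to $G\times W'$ is a sheaf flat over $W'$. The action maps are faithfully flat, so the claims follow.

(ii) The flat map $\mu_Z$ sends the associated points of $G\times Z$ to the generic point of $W$.

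(iii) An equation of $\cZ|_E$ over an affine open subset of $E$ gives a section of the free module $k[\cZ_w]\otimes\cO_E$. This section vanishes at all points, so it is zero. Thus $\cZ_w\times E\subset\cZ|_E$, and equality holds by Nakayama's lemma. Both $\cZ|_{\overline E}$ and $\cZ_w\times\overline E$ are flat over the reduced scheme $\overline E$, so each is the closure of its restriction to $E$.
\end{proof}

Let $Y\subset U$ be a closed subscheme. By (i) and (ii), if its closure in an embedding is transversal, then its closure in any embedding mapping to that one is the full preimage (compare \cite[Prop.~2.13]{TV}). A \emph{flat model} of $Y$ is a projective embedding $X'$ in which the closure $Y'$ is transversal. By \cite[Thm.~2.14]{TV}, every closed subscheme $Y$ has a tropical compactification in some embedding. Being complete, it stays closed and transversal in a completion. Hence every complete embedding is dominated by a flat model.

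The next statement is a form of the rigidity lemma. It plays the role that \cite[Thm.~B]{KR} plays for logarithmic blow-ups.

\begin{lem}\label{descent}
Let $p:W'\to W$ be a proper morphism of $G$-varieties with $p_*\cO_{W'}=\cO_W$. Let $Z\subset W'$ be closed and transversal, with scheme-theoretic image $Z_0\subset W$. If $Z$ is constant along $p^{-1}(w)$, then there is an open set $\Omega\supset Gw$ such that $Z_0\cap\Omega$ is transversal and $Z=p^{-1}Z_0$ over $\Omega$.
\end{lem}

\begin{proof}
Let $\Phi\subset G$ be the common fiber of $\cZ$ over $p^{-1}(w)$. Choose a linear subspace $R\subset k[G]$ that maps isomorphically onto $k[\Phi]$. Let $(A,\mm)$ be the local ring of $w$, and let $F_n=W'\times_W\spec A/\mm^n$. The pushforward $\mathcal A$ of $\cO_\cZ$ to $W'$ is a flat quasi-coherent sheaf. By Lemma~\ref{basic}(iii), the map $R\otimes\cO_{F_n}\to\mathcal A|_{F_n}$ is an isomorphism modulo the nilradical of $F_n$. This ideal is nilpotent and the target is flat, so the map is an isomorphism.

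Let $M$ be the finite $k[G]\otimes A$-module of sections of $(1\times p)_*\cO_\cZ$ over $G\times\spec A$. We have commutative squares
$$
\begin{array}{ccc}
R\otimes A/\mm^n&\xrightarrow{\ \theta_n\ }&M/\mm^nM\\
\downarrow&&\downarrow\\
R\otimes H^0(F_n,\cO_{F_n})&\xrightarrow{\ \sim\ }&H^0(F_n,\mathcal A|_{F_n}).
\end{array}
$$
Apply the theorem on formal functions \cite[4.1.7]{EGA} to $p$ and to $1\times p$. It shows that the vertical maps are pro-isomorphisms: in the systems of their kernels and cokernels, each term receives the zero map from some later term. Therefore $(\theta_n)$ is a pro-isomorphism. The cokernels of the $\theta_n$ have surjective transition maps, so they vanish. Since $\theta_n$ is the reduction of $\theta_{n+1}$, the kernels then have surjective transition maps too, and they also vanish.

Thus $M/\mm^nM$ is free over $A/\mm^n$ for all $n$, and $M/\mm M=k[\Phi]$. By the local criterion of flatness and Nakayama's lemma, along $G\times w$ the sheaf
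$$
(1\times p)_*\cO_\cZ=a^*p_*\cO_Z
$$
is flat over $W$ and generated by $1$. So it agrees there with the structure sheaf of $\cZ_0=a^{-1}Z_0$. Hence $\cZ_0$ is flat over $W$ along $G\times w$, with fiber $\Phi$. The non-flat locus of $\cZ_0$ is closed and stable under $(g,x)\mapsto(gh^{-1},hx)$. It is therefore the preimage under $a$ of a closed set disjoint from $Gw$.

Finally, $\cZ\subset(1\times p)^{-1}\cZ_0$ is a flat subfamily with the same fibers over $p^{-1}(w)$. So $Z=p^{-1}Z_0$ near $p^{-1}(Gw)$. As $p$ is proper, this equality holds over a neighborhood of $Gw$.
\end{proof}

\begin{cor}\label{constant}
Let $\pi:X'\to X$ be a morphism from a flat model of $Y$ to a complete embedding. Then $\oY\subset X$ is transversal if and only if $Y'$ is constant along every fiber of $\pi$.
\end{cor}

\begin{proof}
If $\oY$ is transversal, then $Y'=\pi^{-1}\oY$ is constant along the fibers. The converse is Lemma~\ref{descent}, since $X$ is normal and $\oY$ is the image of $Y'$.
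\end{proof}

\subsection{Positivity of the Chern Character}

We recall what we need from \cite[Ch.~18]{F}. Chow groups $A_*$ and Grothendieck groups $K_0$ of coherent sheaves have rational coefficients, and $\int$ is the degree of the zero-dimensional component. Let $X$ be quasi-projective and let $\cK$ be a perfect sheaf supported in a closed set $T$. The localized Chern character $\ch^X_T(\cK):A_*X\to A_*T$ refines $\ch(\cK)$. It commutes with flat pullbacks and Gysin maps. The Riemann--Roch isomorphism $\Td:K_0\to A_*$ satisfies $\Td(f^*\xi)=\mathrm{td}(T_f)\cap f^*\Td(\xi)$ for smooth $f$. By \cite[Ex.~18.3.12]{F},
\begin{equation}\label{RR}
\Td(\cK\otimes^L\xi)=\ch^X_T(\cK)\cap\Td(\xi)\quad\text{in }A_*T,\qquad \xi\in K_0X.
\end{equation}
Suppose that $X$ is a variety which is smooth at the generic points of $T=\supp\cK$. Applying \eqref{RR} to the structure sheaf of the smooth locus gives
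\begin{equation}\label{lead}
\ch(\cK)\cap[X]=[\cK]+(\text{terms of dimension}<\dim T),
\end{equation}
where $[\cK]$ is the effective cycle of dimension $\dim T$ defined by $\cK$.

Consider the following situation. Let $S\subset G$ be a closed connected subgroup, $F$ a projective $S$-variety, and $F^0\subset F$ a non-empty smooth $S$-stable open set. Let $W$ be a projective embedding of $W^0=G/S$. Let $p:W'\to W$ be a morphism of projective $G$-varieties with $p^{-1}(W^0)=G\times^SF$. We identify $F$ with the fiber over the base point. Since $W$ is normal and $H^0(F,\cO_F)=k$, we have $p_*\cO_{W'}=\cO_W$. In particular, the fibers of $p$ are connected.

\begin{prop}\label{positive}
Let $Z\subset W'$ be a closed transversal subscheme. Suppose that $Z$ is
\begin{enumerate}
\item constant along every fiber of $p$ over $W\setminus W^0$;
\item constant along every irreducible component of $F\setminus F^0$;
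\item not constant along $F$.
\end{enumerate}
Let $L$ be a line bundle on $W'$ which is ample on $F^0$, and $M$ a line bundle on $W$ which is ample on $W^0$. Then there are $0\le i<\dim F$ and $b\ge0$ such that
$$
\int_{W'}\ch(\cO_Z)\,c_1(L)^i\,c_1(p^*M)^b>0.
$$
\end{prop}

\begin{proof}
\emph{Step 1: removing the part that descends.}
Over $W^0$ the map $p$ is flat and projective. So there is a largest closed subscheme $Z_0\subset W^0$ with $p^{-1}Z_0\subset Z$, namely the zero scheme of $p_*I_Z(n)\to p_*\cO_{W'}(n)$ for $n\gg0$. By (i) and Lemma~\ref{descent}, over a neighborhood $\Omega$ of $W\setminus W^0$ the scheme $Z$ is the preimage of a transversal subscheme. By faithful flatness this subscheme agrees with $Z_0$ on $\Omega\cap W^0$. Glue the two to a closed subscheme $Z_0\subset W$, with ideal $J$.

The sheaf $\cO_{Z_0}$ is perfect and $Lp^*\cO_{Z_0}=\cO_{p^{-1}Z_0}$. Over $\Omega$ this is Lemma~\ref{basic}(i). Over $W^0$ it holds because $W^0$ is smooth and $p$ is flat there. Hence $\cK=J\cO_{W'}/I_Z$ is perfect, and
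$$
\ch(\cO_Z)=p^*\ch(\cO_{Z_0})+\ch(\cK).
$$
For $i<\dim F$ we have $p_*(c_1(L)^i\cap[W'])=0$ for dimension reasons. So we may replace $\cO_Z$ by $\cK$ in the integral. The set $N=p(\supp\cK)$ is complete and lies in $W^0$. It is non-empty by (iii). We take $b=\dim N$.

\emph{Step 2: slicing.}
Let $q:G\to W^0$ be the quotient map. The pullback $\widetilde\cK$ of $\cK$ under the smooth map $G\times F\to G\times^SF$ is the kernel of the surjection
$$
\cO_{\cZ|_F}\to\cO_{q^{-1}Z_0\times F}.
$$
Thus it is flat over $F$, with fibers $q^*J/I_{\cZ_x}$. The connected group $S$ preserves each component $E_\alpha$ of $F\setminus F^0$. By (ii), the common fiber $\cZ_x$, $x\in E_\alpha$, is stable under right translation by $S$. So it equals $q^{-1}Z_\alpha$ for a closed subscheme $Z_\alpha\subset W^0$. The fiber of $\widetilde\cK$ over $x\in E_\alpha$ is then $q^*\cK_\alpha$, where $\cK_\alpha=J/I_{Z_\alpha}$ is a sheaf on $W^0$.

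Replace $M$ by a power which is very ample on $W^0$, and choose $b$ general hyperplane sections of $W^0$. Their intersection $W_1$ is smooth and meets $N$ in a non-empty finite set. Their equations form a regular sequence on $\cK$ and on each $\cK_\alpha$. Since the localized Chern character commutes with Gysin maps,
\begin{equation}\label{sum}
\int_{W'}\ch(\cK)\,c_1(L)^i\,c_1(p^*M)^b=\sum_{y\in N\cap W_1}\int c_1(L)^i\cap\gamma_y .
\end{equation}
Here $\gamma_y\in A_*(p^{-1}y)$ is the part over $y$ of the localized Chern character of $\cK|_{p^{-1}W_1}$, applied to $[p^{-1}W_1]$.

\emph{Step 3: a globally generated sheaf on $F$.}
Fix $y\in N\cap W_1$. As $q$ is smooth, there is an \'etale neighborhood $(V,0)\to(W_1,y)$ that lifts to $G$. We may assume that $V$ is affine and connected, has trivial tangent bundle, and has no other point over $N$. The lift identifies $V\times_WW'$ with $V\times F$. Let $\cK_V$ be the pullback of $\cK$ to $V\times F$. By Step~2 it is also the derived pullback, and it is supported on $0\times F$. Its pushforward $\cE$ to $F$ is coherent. It is generated by the space $\Gamma$ of sections of the pullback of the module $J$ to $V$. Let $r$ be the rank of $\cE$.

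Let $x\in E_\alpha$. Since $\widetilde\cK$ is flat over $F$, the derived restriction of $\cK_V$ to $V\times x$ is the derived pullback of $\cK_\alpha$ to $V$. By Step~2 this is concentrated in degree zero. Hence $\mathrm{Tor}_1(\cE,k(x))=0$, and $\cE$ is locally free at $x$. Moreover, its fiber at $x$ is a quotient of $\Gamma$ that depends only on $\alpha$. There are finitely many $\alpha$, so we can choose $r$ elements of $\Gamma$ that form a basis of $\cE$ at all points of $F\setminus F^0$ and at the generic point. They give an exact sequence
$$
0\to\cO_F^{\,r}\to\cE\to\cQ_y\to0,\qquad \supp\cQ_y\subset F^0,\quad\dim\supp\cQ_y<\dim F.
$$
In particular, $\cE$ is perfect.

We claim that $\cQ_y\ne0$. Otherwise $\cE$ is a trivial bundle, on which $k[V]$ acts by constant matrices. Then $\cK|_{p^{-1}y}=\cE/\mm_0\cE$ is a trivial bundle as well, and it is non-zero because $y\in N$. Over $W^0$ we obtain surjections $p^*J\to\cK\to\cO_{p^{-1}y}$. Since $H^0(F,\cO_F)=k$, their composition is the pullback of a surjection $J\to k(y)$. Let $J'\subsetneq J$ be the kernel of the latter. By flatness of $p$ we get $I_Z\subset J'\cO_{W'}$ over $W^0$, contrary to the maximality of $Z_0$.

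\emph{Step 4: the local contributions.}
Choose $\xi\in K_0F$ with $\Td(\xi)=[F]$. The tangent bundle of $V$ is trivial, so $\Td$ sends the pullback of $\xi$ to $[V\times F]$. The class $\gamma_y$ can be computed after the \'etale base change to $V$. Formula \eqref{RR}, first on $V\times F$ and then on $F$, gives
$$
\gamma_y=\Td(\cE\otimes^L\xi)=\ch(\cE)\cap[F]=r[F]+\ch(\cQ_y)\cap[F].
$$
Let $i=\max_y\dim\supp\cQ_y$, so that $0\le i<\dim F$. By \eqref{lead}, the $i$-dimensional part of each $\gamma_y$ is an effective cycle with complete components lying in $F^0$. For at least one $y$ this cycle is non-zero. The bundle $L$ is ample on $F^0$, and translation by the connected group $G$ preserves degrees. Hence the sum \eqref{sum} is positive.
\end{proof}

\subsection{The Numerical Criterion}

We call a closed subvariety $V\subset X'$ \emph{contracted} if $\dim\pi(V)<\dim V$.

\begin{proof}[Proof of Theorem \ref{numerical}]
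Suppose that $\oY$ is transversal and $V$ is contracted. By Chow's lemma, choose a birational morphism $V_1\to\pi(V)$ with $V_1$ projective. Let $V_2$ be the component of $V\times_{\pi(V)}V_1$ that is birational to $V$. By Lemma~\ref{basic}, $\cO_{Y'}=L\pi^*\cO_{\oY}$. So the pullback of $\ch(\cO_{Y'})$ to $V_2$ comes from a perfect complex on $V_1$. The class $[V_2]$ pushes forward to zero on $V_1$, and the integral vanishes.

Now suppose that $\oY$ is not transversal. The fibers of $\pi$ are projective and connected, so any two points of a fiber are joined by a chain of curves. By Corollary~\ref{constant}, there is a contracted irreducible curve $C$ along which $Y'$ is not constant. Choose such a $C$ whose stabilizer has the largest possible dimension. Let $S$ be the identity component of this stabilizer, and let $F=F^0$ be the normalization of $C$.

Choose a projective embedding $W$ of $G/S$ to which the orbit maps of $\pi(C)\in X$ and of $[C]\in\mathrm{Hilb}(X')$ extend. Let $W'$ be the normalization of the closure of $G\times^SC$ in $W\times X'$, with projections $p$ and $f$. Put $Z=f^{-1}Y'$. Conditions (ii) and (iii) of Proposition~\ref{positive} are clear.

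To check (i), let $w\in W\setminus G/S$. The map $G/S\to G[C]$ is finite, so $w$ maps to a point $[C_w]$ in the boundary of the orbit $G[C]$. Thus the stabilizer of the one-dimensional scheme $C_w$ has dimension greater than $\dim S$. The same is then true for each of its irreducible components. The set $f(p^{-1}w)$ is a connected closed subset of $C_w$ and lies in a fiber of $\pi$. By the choice of $C$, the scheme $Y'$ is constant along each curve in this set, hence along the whole set.

Apply Proposition~\ref{positive} with $L$ and $M$ very ample. Necessarily $i=0$. We find that $f^*\ch(\cO_{Y'})$ has positive degree on $[p^{-1}W_1]$, where $W_1$ is a general linear section of $W$. The components of $p^{-1}W_1$ have dimension $\dim W_1+1$. Their images in $X$ have dimension at most $\dim W_1$, because $\pi f$ factors through $p$. So $f_*[p^{-1}W_1]$ is a sum of contracted subvarieties, and one of them has a non-zero integral.
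\end{proof}

\begin{rem}\label{local}
The first paragraph of the proof only requires $\oY$ to be transversal in a neighborhood of $\pi(V)$.
\end{rem}

\section{Tropical Compactifications for Spherical Homogeneous Spaces}\label{spherical}

\subsection{Background on Spherical Embeddings}\label{review}

The following facts hold in all characteristics; see \cite{K} and \cite[\S\S15, 17]{Ti}. We may replace $G$ by a finite cover with trivial Picard group. This changes neither the colored fans nor transversality.

A valuation $v\in\cV$ has a center on $X$ if and only if $v\in\supp\fan$. The center is the closure of the orbit of the unique colored cone with $v\in\cC^\circ$. If $P_\cF\subset G$ is the common stabilizer of the colors not in $\cF$, then
$$
\codim(\cC,\cF)=\dim\cC+\dim P_\cF-\dim P_\varnothing .
$$
An embedding is toroidal if all the sets $\cF$ are empty, and then $\codim O_\tau=\dim\tau$. Complete toroidal embeddings exist, and an embedding that maps to a toroidal one is toroidal. So every complete embedding $X$ is dominated by a toroidal flat model $\pi:X'\to X$. The orbit $O_\tau$ maps onto the orbit of the colored cone with $\tau^\circ\subset\cC^\circ$.

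We use the same letter for a color and for its closure in an embedding $X$. The open set $X^D=X\setminus\bigcap_ggD$ is the union of the orbits with $D\notin\cF$. The sheaf $\cO_X(D)$ can be linearized. The translates of its canonical section span a finite-dimensional module, which does not depend on $X$. Hence $D$ is Cartier on $X^D$, and there is a $G$-morphism to a projective space
$$
\phi_D:X^D\to\pp_D,\qquad \phi_D^*\cO(1)=\cO(D),
$$
compatible with morphisms of embeddings. If $X$ is toroidal, then $X^D=X$. For $\cF\subset\cD$, put
$$
L_\cF=\sum_{D\in\cF}D,\qquad M_\cF=\sum_{D\notin\cF}D .
$$

\begin{lem}\label{ample}
Let $\pi(O_\tau)=O$ be the orbit of $(\cC,\cF)$. Then $M_\cF$ is ample on $O$, and $L_\cF$ is ample on the fibers of $O_\tau\to O$.
\end{lem}

\begin{proof}
In the simple embedding with closed orbit $O$, the complement of $M_\cF$ is affine and its translates form a cover \cite[Thm.~2.1]{K}. So $M_\cF$ is ample there. For the same reason $L_\cF+M_\cF$ is ample on $O_\tau$. On $O_\tau$ the bundle $\cO(M_\cF)$ is a pullback from $O$, so it is trivial on the fibers.
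\end{proof}

\subsection{Weights on the Tropicalization}

From \cite[Lemma~3.6, Prop.~3.9]{TV} we use that $\trop Y$ is conical, and that it meets the relative interior of an uncolored cone if and only if the closure of $Y$ in the corresponding simple embedding meets the closed orbit. For a subscheme, apply these statements to its reduced irreducible components.

\begin{lem}\label{weights}
Let $X'$ be a toroidal flat model of $Y$ with fan $\Sigma$.
\begin{enumerate}
\item The cones $\tau$ with $Y'\cap O_\tau\ne\varnothing$ form a subfan with support $\trop Y$. The weights are zero outside this subfan and non-zero on its maximal cones.
\item Let $X''\to X'$ be a morphism of toroidal flat models, and let $\sigma$ be a cone of $X''$ with $\sigma^\circ\subset\tau^\circ$. Then $m_Y(\sigma)$ is a positive multiple of $m_Y(\tau)$ if $\dim\sigma=\dim\tau$, and is zero otherwise.
\item The sets $\trop_jY$ do not depend on $X'$. Neither does the validity of the system \eqref{ineq}, for the weights or for the leading weights.
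\end{enumerate}
\end{lem}

\begin{proof}
(i) These cones form a subfan because $\mu_{Y'}$ has open image. Let $0\ne v\in\tau^\circ$. The simple toroidal embedding of the ray through $v$ maps to $X'$, and its closed orbit maps onto $O_\tau$. The closure of $Y$ in it is the preimage of $Y'$. So $v\in\trop Y$ if and only if $Y'$ meets $O_\tau$.

Outside the subfan we have $Y'\cap X'_\tau=\varnothing$, and the weight is zero. If $\tau$ is maximal in the subfan, then $Y'\cap X'_\tau$ is a non-empty complete subscheme of $O_\tau$, say of dimension $e$. By Lemma~\ref{basic}(i), formula \eqref{lead} and Lemma~\ref{ample}, we get $\int_{X'_\tau}\ch(\cO_{Y'})M_\varnothing^{\,e}>0$.

(ii) The colors and $\ch(\cO_{Y'})$ pull back to the corresponding classes on $X''$. Apply the projection formula to the surjection $X''_\sigma\to X'_\tau$.

(iii) Any two toroidal flat models are dominated by a third. The set $\cC^\circ$ contains a non-empty open subset of $\tau$ if and only if it contains a non-empty open subset of some cone $\sigma\subset\tau$ of the same dimension in the finer fan. Now use (ii).
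\end{proof}

\subsection{The Classification}

For the rest of this section, let $X\subset\widehat X$ be a complete embedding. By Lemma~\ref{weights}(iii), we may compute the weights on a toroidal flat model $\pi:X'\to\widehat X$. Then \eqref{ineq} concerns exactly the pairs with $\tau^\circ\subset\cC^\circ$. Its right-hand side is
$$
\delta(\tau)=\dim O_\tau-\dim\pi(O_\tau).
$$
Let $\widehat Y=\pi(Y')$ be the closure of $Y$ in $\widehat X$. By Lemma~\ref{weights}(i), it meets the orbit of $(\cC,\cF)$ if and only if $\cC^\circ$ meets $\trop Y$. So if $\supp\fan=\trop Y$, then $\oY=\widehat Y$ is complete and meets all orbits of $X$. In this case the weights of the orbits over $\widehat X\setminus X$ are zero, and \eqref{ineq} holds for them trivially.

For $n=(n_D)\in\mathbb N^\cD$, write $|n|=\sum n_D$, $|n|_\cF=\sum_{D\in\cF}n_D$ and $\mathbf D^n=\prod D^{n_D}$.

\begin{prop}\label{complete}
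The subscheme $\widehat Y$ is transversal if and only if $\ord_\cF m_Y(\tau)\ge\delta(\tau)$ for all $\tau\in\Sigma$, where $(\cC,\cF)$ is the colored cone of $O=\pi(O_\tau)$.
\end{prop}

\begin{proof}
Suppose that $\widehat Y$ is transversal, and let $|n|_\cF<\delta(\tau)$. Intersect $X'_\tau$ with $n_D$ general translates of each color $D$. The translates of a color have no common point on $X'$, so the intersection is proper on every orbit. Hence $\mathbf D^n\cap[X'_\tau]$ is a sum of subvarieties $V$ of dimension $\dim O_\tau-|n|$ that meet $O_\tau$. The translates of a color $D\notin\cF$ also have no common point on $O$. Therefore
$$
\dim\pi(V)\le\dim O-(|n|-|n|_\cF)<\dim V .
$$
By Theorem~\ref{numerical}, the coefficient of $t^n$ in $m_Y(\tau)$ is zero.

Now suppose that $\widehat Y$ is not transversal. For $x'\in X'$, let $S(x')$ be the identity component of the stabilizer of $\pi(x')$. Call $\tau$ \emph{good} if $Y'$ is constant along $S(x')x'$ for $x'\in O_\tau$. This does not depend on the choice of $x'$. We make the following observation.

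\smallskip
$(\ast)$ \emph{If $T\subset X'$ is a closed union of orbits of good cones and $x\in\widehat X$, then $Y'$ is constant along each connected component of $T\cap\pi^{-1}(x)$.}
\smallskip

\noindent Indeed, the stabilizer of $x$ is transitive on each non-empty set $O_\tau\cap\pi^{-1}(x)$. So $T\cap\pi^{-1}(x)$ is a finite union of orbits $S(x')x'$. By Lemma~\ref{basic}(iii), $Y'$ is constant along their closures, which proves $(\ast)$.

The fibers of $\pi$ are connected. By $(\ast)$ and Corollary~\ref{constant}, some cone is not good. Choose a maximal such cone $\tau$. Then $(\ast)$ applies to $T=X'_\tau\setminus O_\tau$. Pick $x'\in O_\tau$, and put
$$
S=S(x'),\qquad F^0=Sx',\qquad F=\overline{F^0}.
$$
The set $F^0$ is a connected component of a fiber of $O_\tau\to O$. So $\dim F=\delta(\tau)$ and $F\setminus F^0\subset T$.

The map $G/S\to O$ is finite. Choose a projective embedding $W$ of $G/S$ to which the maps to $\widehat X$ and to $\pp_D$, for $D\notin\cF$, extend. Let $M$ be the product of the pullbacks to $W$ of the bundles $\cO_{\pp_D}(1)$, $D\notin\cF$. Let $W'$ be the closure of $G\times^SF$ in $W\times X'$, with projections $p$ and $f$. Then $f:W'\to X'_\tau$ is surjective and generically finite. The two maps from $W'$ to $\pp_D$ agree on a dense subset, so $p^*M=f^*\cO(M_\cF)$. By Lemma~\ref{ample}, $M$ is ample on $G/S$ and $L=f^*\cO(L_\cF)$ is ample on $F^0$.

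We check the hypotheses of Proposition~\ref{positive} for $Z=f^{-1}Y'$. Condition (iii) holds because $\tau$ is not good, and (ii) follows from $(\ast)$. Since $G/S\to O$ is proper, a point $w\in W\setminus G/S$ maps to a point $x\notin O$. Thus $f(p^{-1}w)$ is a connected subset of $T\cap\pi^{-1}(x)$, and (i) also follows from $(\ast)$. We conclude that
$$
\int_{X'_\tau}\ch(\cO_{Y'})\,L_\cF^{\,i}\,M_\cF^{\,b}>0
$$
for some $i<\delta(\tau)$ and $b\ge0$. Expanding the product, we find a monomial $t^n$ of $m_Y(\tau)$ with $|n|_\cF=i$. Hence $\ord_\cF m_Y(\tau)<\delta(\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\oY$ is tropical, then $\widehat Y=\oY$ is transversal, and \eqref{ineq} follows from Proposition~\ref{complete}. Moreover, $Y'=\pi^{-1}\oY$ meets $O_\tau$ exactly when $\pi(O_\tau)\subset X$. By Lemma~\ref{weights}(i) this gives $\supp\fan=\trop Y$, as in \cite{TV}.

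Conversely, suppose that both conditions hold. We have seen that $\oY=\widehat Y$ is then complete and meets every orbit of $X$, so $\mu_{\oY}$ is surjective. It is flat by Proposition~\ref{complete}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{toroidal}]
Assume that $\supp\fan=\trop Y$. For a cone $\tau$ of dimension $j$ and non-zero weight, \eqref{ineq} reads $\dim\cC\le j$. This says that $\tau$ lies in the $j$-skeleton of $\fan$. Cones of weight zero impose no condition.
\end{proof}

\subsection{Leading Weights}

Let $Y$ have pure dimension $d$ and codimension $c$. By flatness, the non-empty fibers of $\mu_{Y'}$ have pure dimension $\dim G-c$. So $Y'\cap O_\tau$ is empty or has pure codimension $c$ in $O_\tau$. It is dense in $Y'\cap X'_\tau$ by Lemma~\ref{basic}. By \eqref{lead}, the weight $m_Y(\tau)$ has degree at most $e=d-\dim\tau$, and for $e\ge0$ the leading weight is
$$
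\frac1{e!}\int\Big(\sum_Dt_DD\Big)^e\cap[Y'\cap X'_\tau].
$$

\begin{proof}[Proof of Theorem \ref{leading}]
(i) Let $O=\pi(O_\tau)$, and let $t^n$ occur in the leading weight of $\tau$. Then $n_D$ general translates of the colors $D$ have a common point on $Y'\cap O_\tau$. Those with $D\notin\cF$ therefore have a common point on $\oY\cap O$, and
$$
\dim(\oY\cap O)\ge|n|-|n|_\cF=d-\dim\tau-|n|_\cF .
$$
If the left side is at most $d-\codim O$, then $|n|_\cF\ge\delta(\tau)$.

For the converse, call a component $Z$ of $Y'\cap O_\tau$ \emph{excessive} if $\dim\pi(Z)>\dim\pi(O_\tau)-c$. If $\oY$ meets some orbit in too large a dimension, an excessive component exists. Choose one, $Z$, with $\tau$ maximal. Put $O=\pi(O_\tau)$ and $Z_1=\pi(\overline Z)$. By maximality,
\begin{equation}\label{bdry}
\dim\big(\pi(\overline Z\setminus Z)\cap O_1\big)\le\dim O_1-c
\end{equation}
for every orbit $O_1$ that this set meets. By \eqref{fiberdim}, the general fiber of $G\times Z_1\to\overline O$ has dimension greater than $\dim G-c$. The source is irreducible, so the same holds for every non-empty fiber. Together with \eqref{fiberdim} and \eqref{bdry}, this forces $Z_1\subset O$.

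Now \eqref{bdry} for $O_1=O$ shows that a general fiber of $\overline Z\to Z_1$ lies in $O_\tau$. Its dimension is $i=\dim Z-\dim Z_1<\delta(\tau)$. By Lemma~\ref{ample},
$$
L_\cF^{\,i}\,M_\cF^{\,\dim Z_1}\cdot\overline Z>0 .
$$
The colors are globally generated on $X'$, so the other components of $Y'\cap X'_\tau$ contribute non-negatively. Thus the leading weight of $\tau$ violates \eqref{ineq}.

(ii) Any two tropical compactifications pull back to the closure of $Y$ in a common flat model. So their multiplication maps have the same fibers, namely the non-empty fibers $\cY'_{x'}$ of that model. This proves the statement on smoothness. It also shows that all $\cY'_{x'}$ are reduced.

A tropical compactification satisfies the dimension bound in (i) by \eqref{fiberdim}. Conversely, assume this bound and fix $x\in\widehat X$. The set $\{g:gx\in\oY\}$ has dimension at most $\dim G-c$. For $x'\in\pi^{-1}(x)$ it contains $\cY'_{x'}$, which is therefore the reduced union of some of its irreducible components. Containing a given component is a closed condition on $x'$. Hence $Y'$ is constant along a dense open subset of each component of $\pi^{-1}(x)$. By Lemma~\ref{basic}(iii) and connectedness, it is constant along $\pi^{-1}(x)$. Corollary~\ref{constant} shows that $\oY$ is transversal, and the condition on the support makes it tropical.
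\end{proof}

\section{Examples of Weighted Tropicalization}\label{examples}

An effective Cartier divisor $Z$ that contains no orbit is transversal, because $\cZ$ is then a relative Cartier divisor. This gives flat models of the hypersurfaces below.

\subsection{Surfaces in the Quadric Cone}

Let $G=\mathrm{SL}_2\times\mathrm{SL}_2$ act on the $2\times2$ matrices of rank one. Here $\cV=\qq$, and there are two colors $D_1,D_2$, both lying on the positive ray $\tau$. The colored cones $(\tau,\cF)$ with $|\cF|=0,1,2$ have codimensions $1,2,3$. They give, respectively, the blow-up of the vertex of the quadric cone, its two small resolutions, and the cone itself.

Let $Y$ be a surface whose closure passes through the vertex. The complete toroidal embedding is a flat model. On $X'_\tau=\pp^1\times\pp^1$ the divisor $Y'$ has class $aD_1+bD_2\ne0$, and
$$
m_Y(\tau)=bt_1+at_2-ab .
$$
By Theorem~\ref{main}, the cone $(\tau,\{D_1\})$ occurs in a tropical compactification exactly when $a=0$, and $(\tau,\{D_2\})$ exactly when $b=0$. The cone with both colors never occurs.

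\subsection{Subvarieties of $\mathrm{GL}_2$}

We use the coordinates of \cite[\S4]{TV} for the two-sided action on $\mathrm{GL}_2$. Thus $\cV=\{\alpha_1\ge\alpha_2\}$, and the only color $D$ maps to $(-1,1)$. A cone with this color is two-dimensional, and its orbit has codimension $4$. The fan of $X'=\blow_0\pp^4$ has rays through $(1,1)$, $(1,0)$ and $(-1,-1)$. The map $\phi_D:X'\to\pp^3$ is a $\pp^1$-bundle, and both closed orbits map isomorphically onto the quadric $\det=0$.

\begin{exam}
Let $Y$ be the diagonal torus. By \cite[\S4.4]{TV}, $X'$ is a flat model. The closure $Y'$ is the preimage of a line in $\pp^3$, so $\ch(\cO_{Y'})=D^2-D^3$. The weight is $2$ on both two-dimensional cones, $t-1$ on the rays through $\pm(1,1)$, and $0$ on the remaining cones. Thus $\trop_2Y=\cV$, and $\trop_1Y$ is the boundary line of $\cV$. The weight $2$ rules out the color. So the tropical compactifications of $Y$ are precisely its closures in the complete toroidal embeddings.
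\end{exam}

\begin{exam}
Let $Y$ be cut out by a general quadric through the origin. Then $Y'$ is a general member of a base point free linear system, so $X'$ is again a flat model. The two-dimensional cones have weights $2t-1$ and $4t-4$. Hence $\trop Y=\cV$, and the color is again excluded. Since $Y'$ has degree one on the fibers of $\phi_D$, the ray through $(1,0)$ has leading weight $t^2$. So an embedding gives a tropical compactification if and only if it is complete and dominates $X'$. In characteristic zero, $\mu_{Y'}$ is smooth by Bertini's theorem. Thus the theorem of Luxton and Qu does not extend to spherical varieties without the weights in Theorem~\ref{leading}.
\end{exam}

\subsection{Independence of the Conditions}

Let $Z\subset\pp^n$ be a variety of dimension $d\ge2$ which is smooth except at one non-normal point $z$. For instance, identify two points of $\pp^d$. By Serre's criterion, $\cO_{Z,z}$ has depth one. Choose homogeneous coordinates such that $x_1,x_2$ are general among the linear forms vanishing at $z$, and the others are general. Let $Y$ be the intersection of $Z$ with the torus. It is smooth.

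The variety $Z$ meets exactly the orbits of codimension at most $d$, and it meets them properly. So $\trop Y$ is the support of the $d$-skeleton $\fan$ of the fan of $\pp^n$ \cite[\S14]{G}. The multiplication map of $Z\setminus z$ is an equidimensional map of smooth varieties, hence flat. But $x_1,x_2$ is not a regular sequence in $\cO_{Z,z}$, so $Z$ is not transversal by Lemma~\ref{basic}(i).

No orbit closure of codimension at least $3$ contains $z$. By Remark~\ref{local}, $\trop_jY$ lies in the $j$-skeleton of $\fan$ for $j\ge2$, and this is trivial for $j=0$. By Corollary~\ref{toroidal}, it fails for $j=1$.

Finally, multiply $Y$ by a torus $\mathbb T^e$, and $\fan$ by a projective fan in $\qq^e$. Definition~\ref{weight} gives
$$
\trop_{j+e}(Y\times\mathbb T^e)=\trop_jY\times\qq^e .
$$
So for any $1\le j\le d-1$ there are a smooth $d$-dimensional subvariety of a torus and a fan supported on its tropicalization that violate the $j$-th condition of Corollary~\ref{toroidal} and no other.

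\end{document}
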